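\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Prop}{\mathsf{hProp}}
\newcommand{\Empty}{\mathbf 0}
\newcommand{\Unit}{\mathbf 1}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\Brw}{\mathsf{Brw}}
\newcommand{\Cnf}{\mathsf{Cnf}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\bzero}{\mathsf{zero}}
\newcommand{\bsuc}{\mathsf{succ}}
\newcommand{\blim}{\mathsf{limit}}
\newcommand{\bisim}{\mathsf{bisim}}
\newcommand{\lrule}[1]{\mathord\leq\mbox{-}\mathsf{#1}}
\newcommand{\lzero}{\lrule{zero}}
\newcommand{\ltrans}{\lrule{trans}}
\newcommand{\lmono}{\lrule{succ}\mbox{-}\mathsf{mono}}
\newcommand{\lcocone}{\lrule{cocone}}
\newcommand{\llimiting}{\lrule{limiting}}
\newcommand{\Code}{\mathsf{Code}}
\newcommand{\iter}{\mathsf{iter}}
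\newcommand{\CtoB}{\mathsf{CtoB}}
\newcommand{\BtoO}{\mathsf{BtoO}}
\newcommand{\tom}[2]{\omega^{#1}\oplus #2}

\newtcolorbox{summary}{colback=white,boxrule=.8pt,
  title={\textit{\textbf{Summary of results}}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Direct Approach to the Order on Brouwer Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In constructive mathematics, Brouwer trees are a notion of ordinal in which one can both form limits and tell zero, successors and limits apart.
Kraus, Nordvall Forsberg and Xu defined them as a quotient inductive-inductive type, and proved that the strict order is well-founded and extensional and that the non-strict order is antisymmetric.
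Their proof rests on a family of codes, constructed by a double recursion simultaneously with five of its properties.

We give a short proof of the same theorem.
The codes are replaced by a non-recursive definition with three cases, and one induction on inequalities shows that a tree is strictly below another exactly if it is bounded by one of the other's immediate subtrees.
From this we also recover the order embeddings from Cantor normal forms into Brouwer trees and from there into extensional well-founded orders.
Finally, the same lemma shows that the transitivity constructor can be dropped from the definition, which answers a question of the three authors.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Termination proofs and definitions by transfinite recursion rely on the order on ordinals being well-founded.
If ordinals are to be more than notations, the order should also be extensional, so that an ordinal is determined by what lies below it.
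In a constructive setting, it takes care to obtain both properties for a type that has limits and still supports case distinctions.

Kraus, Nordvall Forsberg and Xu~\cite{KNX} achieve this in homotopy type theory with their type $\Brw$ of \emph{Brouwer trees}.
They place it between two notions that were already known to be well-founded and extensional: the type $\Cnf$ of Cantor normal forms and the type $\Ord$ of ordinals from the HoTT book~\cite{hott}.
Their paper contains many results.
We regard the following as its main theorem, since it says that the new type is a type of ordinals, and the comparison of the three notions depends on it.

\begin{maintheorem}[{\cite[Thms~35, 36, 38 and Cor~37]{KNX}}]
The relation $<$ on $\Brw$ is well-founded, extensional, transitive and irreflexive.
The relation $\leq$ is reflexive, transitive and antisymmetric.
Moreover, $x<y$ implies $x\leq y$, and each of $x<y\leq z$ and $x\leq y<z$ implies $x<z$.
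\end{maintheorem}

In this article, we give a simpler proof, for the same type and in the same type theory.

\subsection{Two Approaches to the Order}

The relation $\leq$ on $\Brw$ is generated by rules, one of which is transitivity.
The difficulty is to extract information from an inequality, for example to pass from $x<\blim\,f$ to an index $n$ with $x<f_n$.

The approach of~\cite[\S6.2]{KNX} describes $x\leq y$ by a family $\Code\,x\,y$, defined by recursion on both trees.
This definition has to respect the path constructor that identifies limits of bisimilar sequences.
A bisimulation consists of inequalities, so these must be converted into codes and composed while the codes are still being defined.
The result is a large mutual construction, for whose details the paper refers to its Agda formalisation.

We describe only the strict order, and we describe it in terms of $\leq$ itself:
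\begin{equation}\label{eq:slogan}
x<y \quad\text{if and only if}\quad x\leq y' \text{ for some immediate subtree $y'$ of $y$.}
\end{equation}
The right-hand side involves no recursion, and it respects bisimilarity because $\leq$ is transitive by definition.
We can therefore define it first and prove \eqref{eq:slogan} afterwards, by induction on inequalities.
What makes the induction go through is that the proof that a sequence is increasing consists of inequalities too, and so comes with induction hypotheses of its own.
Table~\ref{tab:compare} compares the two approaches.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|}
\hline
 & \cite[\S6.2]{KNX} & Section~\ref{sec:order}\\
\hline\hline
relation described & $\leq$ & $<$\\
trees analysed in the definition & two & one\\
clauses for point constructors & seven & three\\
definition is recursive & yes & no\\
lemmas proved simultaneously with it & five & none\\
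needs induction hypotheses for bisimulations & yes & no\\
\hline
\end{tabular}
\medskip
\caption{The auxiliary relations in the two proofs.}
\label{tab:compare}
\end{table}

Section~\ref{sec:order} contains the whole proof of the Main Theorem, and Sections~\ref{sec:further} and~\ref{sec:interpretations} draw consequences.
No result of~\cite{KNX} is assumed anywhere.
We do not revisit the other topics of that paper, such as constructive taboos or the arithmetic of $\Cnf$ and $\Ord$.

\begin{summary}
The Main Theorem follows directly from \eqref{eq:slogan}, and so do the equations for $\Code$.
The transitivity constructor of $\Brw$ is redundant.
The canonical maps $\Cnf\to\Brw\to\Ord$ are injective, and they preserve and reflect both order relations.
\begin{flushright}\small
Precise statements: Lems~\ref{lem:basic}, \ref{lem:key} and Thms~\ref{thm:wf}--\ref{thm:ext} (Main Theorem);
Cor~\ref{cor:code} (codes);\\
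Thm~\ref{thm:notrans} (transitivity);
Thms~\ref{thm:CtoB}, \ref{thm:BtoO} (embeddings).
\end{flushright}
\end{summary}

\subsection{Related Work}

The Main Theorem and its proof by codes first appeared in the conference paper~\cite{KNX21}.
The recent work of de Jong, Kraus, Mohammadzadeh and Nordvall Forsberg~\cite[\S2.2]{dJKMN} takes these properties of $\Brw$ from~\cite{KNX}, and we are not aware of a different proof.
Once \eqref{eq:slogan} is available, our arguments for well-foundedness and antisymmetry are shortened forms of those in~\cite[\S6.3]{KNX}.

The closest earlier argument is the characterisation of the order on the partiality monad by Altenkirch, Danielsson and Kraus~\cite[\S3.3]{ADK}, obtained together with Capriotti.
They fix the left side of an inequality and define a proposition by recursion on the right side, simultaneously with a proof of monotonicity.
We owe the one-sided approach to them, and Theorem~\ref{thm:prime} is a direct adaptation of their method.
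In the proof of the Main Theorem, we use strict increase to remove the recursion and the simultaneous proof as well.

The shape of \eqref{eq:slogan} is familiar.
For trees without path constructors, it is one half of the definition of the \emph{plump} order, which goes back to Taylor~\cite{Taylor} and is used for example by Fiore, Pitts and Steenkamp~\cite{FPS}.
Related descriptions occur in the constructive theories of Coquand, Lombardi and Neuwirth~\cite{CLN} and van den Berg~\cite{vdB}.
For $\Brw$, whose order is generated by other rules, \eqref{eq:slogan} has to be proved.

\subsection{Formalisation}

The proofs in this article have not been machine-checked.
The Agda development of~\cite{KNX} overrides the termination checker for recursive calls under a propositional truncation, and its authors point out that expressing their mutual definitions by eliminators would take further work~\cite[\S1.3]{KNX}.
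Our proof of the Main Theorem uses three explicit instances of the eliminator, none of which needs an induction hypothesis for a truncated argument.

\section{Preliminaries}

\subsection{Type-Theoretic Setting}

Our setting is homotopy type theory~\cite{hott}, without excluded middle or choice.
We write $\Prop$ for the set of propositions, in which logically equivalent elements are equal, and $\exists$ for the truncated $\Sigma$-type.
We take a witness out of an $\exists$ only when proving a proposition.

Let $<$ be a relation valued in propositions.
The \emph{predecessors} of $y$ are the elements $x<y$.
The proposition that $y$ is \emph{accessible} is generated inductively by the rule that $y$ is accessible if all its predecessors are.
The relation is \emph{well-founded} if every element is accessible, and \emph{extensional} if elements with the same predecessors are equal.
A well-founded relation is irreflexive, by induction on accessibility.

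\subsection{The Type of Brouwer Trees}

We recall the definition from~\cite[\S3.2]{KNX}.
The set $\Brw$ and the proposition-valued relation $\leq$ are generated simultaneously, with $x<y$ abbreviating $\bsuc\,x\leq y$.
An \emph{increasing sequence} is a function $f:\N\to\Brw$ together with a proof of $\forall k.\,f_k<f_{k+1}$.
Two such sequences are \emph{bisimilar}, written $f\approx g$, if $\forall k.\exists n.\,f_k\leq g_n$ and $\forall k.\exists n.\,g_k\leq f_n$.
With $f$ and $g$ ranging over increasing sequences, the point constructors are $\bzero$, $\bsuc\,x$ and $\blim\,f$.
Apart from the two truncations, the remaining constructors are
\begin{alignat*}{2}
&\bisim &\;:\;\;& f\approx g\to \blim\,f=\blim\,g\\
&\lzero &\;:\;\;& \bzero\leq x\\
&\ltrans &\;:\;\;& x\leq y\to y\leq z\to x\leq z\\
&\lmono &\;:\;\;& x\leq y\to \bsuc\,x\leq\bsuc\,y\\
&\lcocone &\;:\;\;& (k:\N)\to x\leq f_k\to x\leq\blim\,f\\
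&\llimiting &\;:\;\;& (\forall k.\,f_k\leq x)\to\blim\,f\leq x.
\end{alignat*}

\subsection{Elimination Principles}

An \emph{algebra} is a set with a proposition-valued relation, and with operations and laws of the same shape as the constructors.
As a quotient inductive-inductive type, $(\Brw,\leq)$ is the initial algebra.
Equivalently, it has a dependent eliminator with one motive for trees and one for inequalities~\cite{QIIT}.
As in~\cite{KNX}, the motives may lie in any universe.
Section~\ref{sec:order} uses only the following instances, in each of which one motive is the unit type.

\begin{itemize}
\item \emph{Definition by cases.}
A function from $\Brw$ to a set can be specified by its values at $\bzero$, $\bsuc\,y$ and $\blim\,f$, provided that bisimilar sequences are given equal values.
\item \emph{Tree induction.}
A proposition holds for all trees if it holds for $\bzero$, passes from $y$ to $\bsuc\,y$, and holds for $\blim\,f$ whenever it holds for all $f_k$.
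\item \emph{Rule induction.}
Let $R:\Brw\to\Brw\to\Prop$.
To prove that $y\leq z$ implies $R(y,z)$, it suffices to treat the five constructors of $\leq$, assuming $R$ for every inequality among their arguments.
\end{itemize}

The arguments of $\lcocone$ and $\llimiting$ include the proof that $f$ is increasing.
In these two cases, rule induction thus also provides
\begin{equation}\label{eq:extraIH}
R(\bsuc\,f_k,\,f_{k+1})\quad\text{for all }k.
\end{equation}
Since we rely on this, let us confirm it from initiality.
Equip $\Brw$ with the relation $y\leq_R z\defeq(y\leq z)\times R(y,z)$.
For this to be an algebra, the two rules for limits are required only of sequences that are increasing with respect to $\leq_R$, and these satisfy \eqref{eq:extraIH}.
The identity function is then a morphism $(\Brw,\leq_R)\to(\Brw,\leq)$.
By initiality it has a section, so $\leq$ implies $\leq_R$.

\section{The Order on Brouwer Trees}\label{sec:order}

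\subsection{Subtrees Characterising \texorpdfstring{$<$}{<}}

We begin with the properties that can be read off from the constructors.

\begin{lemma}\label{lem:basic}
For all trees $x,y,z$ and increasing sequences $f$:
\begin{enumerate}
\item[(i)] $x\leq x$ and $x\leq\bsuc\,x$;
\item[(ii)] $x<y$ implies $x\leq y$, and each of $x<y\leq z$, $x\leq y<z$ and $x<y<z$ implies $x<z$;
\item[(iii)] $x<\bsuc\,x$ and $f_k<\blim\,f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts of (i) are tree inductions, with $\lzero$ and $\lmono$ as the first two cases.
For reflexivity at a limit, the induction hypothesis and $\lcocone$ give $f_k\leq\blim\,f$.
For the second part, we have $f_k\leq\bsuc\,f_k\leq\bsuc\,(\blim\,f)$.
In both cases $\llimiting$ applies.

In (ii), the first three claims are witnessed by the chains $x\leq\bsuc\,x\leq y$, $\bsuc\,x\leq y\leq z$ and $\bsuc\,x\leq\bsuc\,y\leq z$, and the fourth follows from them.
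In (iii), the first claim is reflexivity, and the second is $\lcocone$ applied to $\bsuc\,f_k\leq f_{k+1}$.
\end{proof}

We use this lemma without further mention.
When a tree is given in constructor form, we can speak of its (immediate) \emph{subtrees}: $\bzero$ has none, $\bsuc\,y$ has $y$, and $\blim\,f$ has the trees $f_n$.
By (iii), subtrees are predecessors.
The subtrees of a limit depend on the sequence presenting it, but the property of being bounded by one of them does not.

\begin{definition}\label{def:prec}
For $x:\Brw$, we define the proposition $x\prec y$ by cases on $y$:
\begin{alignat*}{2}
&x\prec\bzero &\;\defeq\;\;& \Empty\\
&x\prec\bsuc\,y &\;\defeq\;\;& x\leq y\\
&x\prec\blim\,f &\;\defeq\;\;& \exists n.\,x\leq f_n.
\end{alignat*}
If $f\approx g$, then $\exists n.\,x\leq f_n$ and $\exists n.\,x\leq g_n$ imply each other by $\ltrans$.
They are therefore equal, as a definition by cases requires.
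\end{definition}

\begin{lemma}\label{lem:key}
For all $x,y:\Brw$, we have $x<y$ if and only if $x\prec y$.
\end{lemma}
\begin{proof}
Subtrees are predecessors, so $x\prec y$ implies $x<y$ in each of the three cases for $y$.
For the converse, we fix $x$ and prove
\begin{equation}\label{eq:mono}
y\leq z\;\to\;(x\prec y\to x\prec z)
\end{equation}
by rule induction.
\begin{itemize}
\item Case $\lzero$: the assumption $x\prec\bzero$ is absurd.
\item Case $\ltrans$: compose the two induction hypotheses.
\item Case $\lmono$, with premise $y\leq z$: we need $x\leq y\to x\leq z$, which holds by $\ltrans$.
\item Case $\lcocone$, with premise $y\leq f_k$: if $x\prec y$, then $x<y\leq f_k$. Hence $x\leq f_k$, and so $x\prec\blim\,f$.
\item Case $\llimiting$, with premises $f_k\leq z$: if $x\prec\blim\,f$, then $x\leq f_n$ for some $n$, that is, $x\prec\bsuc\,f_n$.
The induction hypothesis \eqref{eq:extraIH} for $\bsuc\,f_n\leq f_{n+1}$ gives $x\prec f_{n+1}$, and the one for $f_{n+1}\leq z$ gives $x\prec z$.
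\end{itemize}
Now assume $x<y$, that is, $\bsuc\,x\leq y$.
We have $x\prec\bsuc\,x$ by reflexivity, and thus $x\prec y$ by \eqref{eq:mono}.
\end{proof}

\subsection{Well-Foundedness, Antisymmetry, and Extensionality}

\begin{theorem}\label{thm:wf}
On $\Brw$, the order $<$ is well-founded, and hence irreflexive.
\end{theorem}
\begin{proof}
If $y$ is accessible and $x\leq y$, then $x$ is accessible, since its predecessors are predecessors of $y$.
Now use tree induction.
By Lemma~\ref{lem:key}, every predecessor of a tree is bounded by a subtree, and the subtrees are accessible by the induction hypothesis.
So all predecessors are accessible, and so is the tree.
\end{proof}

\begin{theorem}\label{thm:antisym}
If $x\leq y$ and $y\leq x$, then $x=y$.
\end{theorem}
\begin{proof}
We use tree induction on $x$, for all $y$, and distinguish the three cases for $y$.
A subtree of either tree is a predecessor of the other.
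By Lemma~\ref{lem:key}, it is therefore bounded by a subtree of the other.
\begin{itemize}
\item If one tree is $\bzero$, then the other has no subtree and is $\bzero$ as well.
\item For $\bsuc\,x'$ and $\bsuc\,y'$, we get $x'\leq y'\leq x'$, so $x'=y'$ by induction.
\item For $\blim\,f$ and $\blim\,g$, we get $f\approx g$, and $\bisim$ applies.
\item For $\bsuc\,z$ and $\blim\,f$, in either order, we get an $n$ with $z\leq f_n<f_{n+1}\leq z$, which contradicts irreflexivity.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:ext}
If every predecessor of $x$ is a predecessor of $y$, then $x\leq y$.
In particular, $<$ is extensional.
\end{theorem}
\begin{proof}
If $x$ is $\bzero$, use $\lzero$.
If $x$ is $\bsuc\,x'$, the assumption gives $x'<y$, which is the claim.
If $x$ is $\blim\,f$, it gives $f_k<y$ for all $k$, and $\llimiting$ applies.
Extensionality follows by Theorem~\ref{thm:antisym}.
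\end{proof}

Together with Lemma~\ref{lem:basic} and the constructor $\ltrans$, this proves the Main Theorem.

\section{Further Properties of Brouwer Trees}\label{sec:further}

\subsection{Recovering the Codes}

Nothing is lost by describing only the strict order, because $\leq$ itself satisfies the seven equations that define $\Code$ in~\cite[\S6.2]{KNX}.
Arguments that use these equations therefore remain available.

\begin{corollary}\label{cor:code}
We always have $\bzero\leq y$, and never $\bsuc\,x\leq\bzero$ or $\blim\,f\leq\bzero$. Moreover,
\begin{alignat*}{2}
&\bsuc\,x\leq\bsuc\,y &\quad\leftrightarrow\quad& x\leq y\\
&\bsuc\,x\leq\blim\,f &\quad\leftrightarrow\quad& \exists n.\,\bsuc\,x\leq f_n\\
&\blim\,f\leq\bsuc\,y &\quad\leftrightarrow\quad& \forall k.\,f_k\leq\bsuc\,y\\
&\blim\,f\leq\blim\,g &\quad\leftrightarrow\quad& \forall k.\exists n.\,f_k\leq g_n.
\end{alignat*}
\end{corollary}
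\begin{proof}
The first claim is $\lzero$.
Those with $\bsuc\,x$ on the left are Lemma~\ref{lem:key}, given that $x\leq f_n$ implies $x<f_{n+1}$.
For the others, note that $\blim\,f\leq z$ is equivalent both to $\forall k.\,f_k\leq z$ and to $\forall k.\,f_k<z$, and hence to $\forall k.\,f_k\prec z$.
\end{proof}

\subsection{Arithmetic}\label{subsec:arith}

To interpret Cantor normal forms, we need the arithmetic operations of~\cite[\S6.5]{KNX}.
All three come from one construction.
We identify $n:\N$ with the tree $\bsuc^n\,\bzero$, and put $\omega\defeq\blim\,(\lambda n.n)$.

\begin{lemma}\label{lem:iter}
Let $a:\Brw$, and let $s:\Brw\to\Brw$ preserve $\leq$ and satisfy $x<s\,x$ for all $x\geq a$.
There is a function $F=\iter(a,s):\Brw\to\Brw$ that preserves $\leq$ and $<$, with
\[
F\,0=a,\qquad F(\bsuc\,y)=s(F\,y),\qquad F(\blim\,f)=\blim\,(F\circ f).
\]
If $(a',s')$ is another such pair, with $a\leq a'$ and $s\leq s'$ pointwise, then $\iter(a,s)\leq\iter(a',s')$ pointwise.
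\end{lemma}
\begin{proof}
The set of trees $x\geq a$ has least element $a$ and is closed under $s$.
A sequence $u$ in this set with $s\,u_k\leq u_{k+1}$ is increasing, and its limit lies in the set.
Thus the set is an algebra with relation $\leq$ and operations $a$, $s$ and $\blim$.
Initiality gives a function $F$ that preserves $\leq$ and satisfies the equations.
If $y<z$, then $F\,y<s(F\,y)=F(\bsuc\,y)\leq F\,z$.
The last claim follows by tree induction.
\end{proof}

Every tree $c$ satisfies exactly one of $c=0$, $c=1$ and $c>1$.
Indeed, the alternatives exclude each other by irreflexivity, so we may use tree induction, in which the limit case is $1\leq f_1<\blim\,f$.
We define in turn
\begin{alignat*}{2}
c+y&\defeq\iter(c,\bsuc)\,y\\
c\cdot y&\defeq\iter(0,\lambda x.\,x+c)\,y&\qquad&\text{if }c>0\\
c^y&\defeq\iter(1,\lambda x.\,x\cdot c)\,y&&\text{if }c>1.
\end{alignat*}
In the remaining cases, we put $0\cdot y\defeq0$, $1^y\defeq1$, $0^0\defeq1$, and $0^y\defeq0$ for $y>0$.

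Tree induction shows that $0+y=y$ and that addition is associative.
The hypotheses of Lemma~\ref{lem:iter} hold at each stage.
Its last claim shows that $x+c$, and then $x\cdot c$, is monotone in $x$.
Further, $x=x+0<x+c$ for $c>0$, and $x=x\cdot1<x\cdot c$ for $x\geq1$ and $c>1$.

\subsection{Two Alternative Definitions of Brouwer Trees}

Kraus, Nordvall Forsberg and Xu leave open whether transitivity can be derived if $\ltrans$ is omitted from the definition~\cite[\S3.2]{KNX}.
Let $\Brw^-$ be the quotient inductive-inductive type without this constructor.

\begin{theorem}\label{thm:notrans}
The relation $\leq$ on $\Brw^-$ is transitive, and $\Brw^-$ is isomorphic to $\Brw$ as an algebra.
\end{theorem}
\begin{proof}
Initiality of $\Brw^-$ gives a map $\varphi:\Brw^-\to\Brw$ that preserves $\leq$ and the point constructors.
We show $\forall y.\,(\varphi\,x\leq\varphi\,y\to x\leq y)$ by tree induction on $x$.
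The case of $\bzero$ is $\lzero$.
If $x$ is $\blim\,f$, then $\varphi\,f_k\leq\varphi\,y$ by transitivity in $\Brw$.
So $f_k\leq y$ by induction, and $\llimiting$ applies.

If $x$ is $\bsuc\,x'$, we use an inner tree induction on $y$ and apply Corollary~\ref{cor:code} to $\varphi\,x\leq\varphi\,y$.
The case of $\bzero$ is impossible.
For $\bsuc\,y'$, we get $\varphi\,x'\leq\varphi\,y'$, and conclude by the outer hypothesis and $\lmono$.
For $\blim\,g$, we get $\varphi\,x\leq\varphi\,g_n$ for some $n$, and conclude by the inner hypothesis and $\lcocone$.

Since $\varphi$ preserves and reflects $\leq$, the relation on $\Brw^-$ is transitive.
Hence $\Brw^-$ is an algebra, and there is a morphism $\psi:\Brw\to\Brw^-$.
Both composites of $\varphi$ and $\psi$ are identities by initiality.
\end{proof}

They also consider the type $\Brw'$ in which $\bisim$ is replaced by a constructor $\mathsf{antisym}:x\leq y\to y\leq x\to x=y$.
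They obtain its well-foundedness from an equivalence with $\Brw$, and report that they found no direct proof~\cite[\S6.7]{KNX}.
Here the method of~\cite[\S3.3]{ADK} provides one.

\begin{theorem}\label{thm:prime}
On $\Brw'$, the order $<$ is well-founded.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:basic} holds with the same proof.
Fix $x$, and apply the eliminator with motives $\Prop$ and implication to define
\[
D_x(\bzero)\defeq\Empty,\qquad D_x(\bsuc\,y)\defeq(x\leq y),\qquad D_x(\blim\,f)\defeq\exists n.\,D_x(f_n),
\]
together with a proof of $y\leq z\to D_x(y)\to D_x(z)$.
The case of $\mathsf{antisym}$ is propositional extensionality, that of $\lmono$ is $\ltrans$, and those of the other four rules are tautologies.
As $D_x(\bsuc\,x)$ holds, $x<y$ implies $D_x(y)$.

We show by tree induction on $y$ that all $x$ with $D_x(y)$ are accessible, which implies that $y$ is accessible.
The cases of $\bzero$ and $\blim\,f$ are immediate.
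For $\bsuc\,y$, the induction hypothesis makes $y$ accessible, and with it every $x\leq y$.
\end{proof}

\section{Interpretations}\label{sec:interpretations}

We now connect $\Brw$ with the other two notions of ordinal, using the maps defined in~\cite[\S8]{KNX}.

\subsection{Cantor Normal Forms as Brouwer Trees}

Consider binary trees with a leaf $0$ and nodes written $\tom ab$.
They are ordered lexicographically: $0<\tom ab$, and $\tom ab<\tom cd$ if either $a<c$, or $a=c$ and $b<d$.
Here $s\leq t$ means that $s<t$ or $s=t$.
Comparing first the left and then the right subtrees shows by induction that $<$ is trichotomous.
Every binary tree has the form
\begin{equation}\label{eq:spine}
\omega^{a_1}\oplus(\cdots\oplus(\omega^{a_n}\oplus0)\cdots).
\end{equation}
It belongs to the subset $\Cnf$ if all $a_i$ do and $a_1\geq\cdots\geq a_n$.
The map $\CtoB:\Cnf\to\Brw$ is given by
\[
\CtoB(0)\defeq0,\qquad \CtoB(\tom ab)\defeq\omega^{\CtoB(a)}+\CtoB(b).
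\]

\begin{theorem}\label{thm:CtoB}
The map $\CtoB$ is injective, and both $<$ and $\leq$ are preserved and reflected by it.
Consequently, $<$ on $\Cnf$ is transitive, well-founded and extensional.
\end{theorem}
\begin{proof}
Write $\bar s$ for $\CtoB(s)$.
We show that $s<t$ implies $\bar s<\bar t$ by induction on the larger of the two heights.
We have $t=\tom cd$ for some $c$ and $d$, and so $0<\omega^{\bar c}\leq\bar t$.
This settles the case $s=0$.
If $s=\tom cb$ with $b<d$, then $\bar b<\bar d$ by induction, and addition preserves $<$ in its second argument.

Otherwise, $s$ has the form \eqref{eq:spine} with $c>a_1\geq\cdots\geq a_n$.
By induction, $\bar c>\bar a_1\geq\cdots\geq\bar a_n$.
The properties in Section~\ref{subsec:arith} now give
\[
\bar s\;\leq\;\omega^{\bar a_1}\cdot n\;<\;\omega^{\bar a_1}\cdot\omega\;=\;\omega^{\bsuc\,\bar a_1}\;\leq\;\omega^{\bar c}\;\leq\;\bar t.
\]

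So $<$ is preserved, and therefore so is $\leq$.
Reflection and injectivity follow from trichotomy in $\Cnf$ and irreflexivity in $\Brw$.
Transitivity and well-foundedness pull back along any map that preserves and reflects $<$.
Finally, if $s$ and $t$ have the same predecessors, then $s<t$ and $t<s$ both contradict irreflexivity, so $s=t$.
\end{proof}

\subsection{Brouwer Trees as Extensional Well-Founded Orders}

The type $\Ord$ consists of the small sets with a transitive, extensional and well-founded relation valued in propositions~\cite[\S10.3]{hott}.
By univalence, isomorphic elements are equal.
A \emph{simulation} is a map $h$ that preserves $<$ and for which every predecessor of $h\,x$ is the image of a predecessor of $x$.
For $Y:\Ord$ and $y:Y$, the predecessors of $y$ form an element $Y_{/y}$ of $\Ord$, and its inclusion into $Y$ is a simulation.
One writes $X\leq Y$ if there is a simulation $X\to Y$, and $X<Y$ if $X=Y_{/y}$ for some $y$.

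We recall two standard facts.
There is at most one simulation between two elements of $\Ord$~\cite[Lem~10.3.16]{hott}, and $<$ on $\Ord$ is itself transitive, extensional and well-founded~\cite[Thm~10.3.20]{hott}.

By the Main Theorem, $\Brw$ is an element of $\Ord$, so we can put $\BtoO(x)\defeq\Brw_{/x}$.
The observation that this map is a simulation is credited to W\"arn in~\cite[\S8.2]{KNX}.

\begin{theorem}\label{thm:BtoO}
The map $\BtoO:\Brw\to\Ord$ is an injective simulation, and both $<$ and $\leq$ are preserved and reflected by it.
\end{theorem}
\begin{proof}
If $x\leq y$, then the inclusion $\Brw_{/x}\to\Brw_{/y}$ is a simulation.
Conversely, any simulation $\Brw_{/x}\to\Brw_{/y}$ commutes with the inclusions into $\Brw$, by uniqueness of simulations.
Every predecessor of $x$ is then a predecessor of $y$, so $x\leq y$ by Theorem~\ref{thm:ext}.
Injectivity follows by Theorem~\ref{thm:antisym}.

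For $x<y$, transitivity gives $(\Brw_{/y})_{/x}=\Brw_{/x}$.
The predecessors of $\BtoO(y)$ are thus exactly the $\BtoO(x)$ with $x<y$.
Hence $\BtoO$ is a simulation and, being injective, reflects $<$.
\end{proof}

\section{Conclusions and Future Directions}

The order properties of Brouwer trees all follow from the fact that a predecessor of a tree is bounded by one of its subtrees.
This fact needs only a case distinction and one rule induction.
The restriction to strictly increasing sequences, which keeps zero, successors and limits apart in~\cite{KNX}, also supplies the induction hypothesis that makes recursive codes unnecessary.

A natural next step is to replace the construction of $\Code$ in the existing Agda library by Definition~\ref{def:prec} and Lemma~\ref{lem:key}.
Moreover, the proof of that lemma uses little about $\N$ beyond the fact that every index has a later one.
We therefore expect it to extend to the higher number classes proposed in the conclusion of~\cite{KNX}.

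\end{document}
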